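# Covert Handshakes: Stability and Efficiency in Noisy Repeated Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether evolution selects efficient behaviour in discounted repeated games when monitoring noise does not vanish. In every finite symmetric two-player game with noisy and informative monitoring, public or private, populations that resist a fixed share of mutants become efficient as the discount factor $\delta$ tends to one. If the efficient action profile is unique and is not a static equilibrium, then the share that any population resists is at most of order $\sqrt{1-\delta}$, up to a logarithmic factor, and the exponent is best possible. For the Prisoner's Dilemma with trembles of probability $\varepsilon$, we show that pure strategies with a non-vanishing invasion barrier exist exactly when $\varepsilon=O(1-\delta)$. We also remove the symmetry assumption from the efficiency theorem of Dal Bó and Pujals. The main tool is a group of mutants who hide a secret handshake in the noise.

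## 1 Introduction

Patient players in a repeated game can sustain almost any individually rational outcome, often even when they observe each other imperfectly (Fudenberg, Levine and Maskin, 1994). It has long been hoped that evolution picks the efficient outcomes from this set. The usual argument is Robson's (1990) "secret handshake": mutants identify one another, play efficiently together, and behave like incumbents otherwise. In a repeated game, however, the handshake consists of actions, and incumbents can punish it.

Fudenberg and Maskin (1990, 1993) overcome this difficulty by letting players make rare mistakes. They show that finitely complex strategies that are robustly stable in the Prisoner's Dilemma must cooperate. Dal Bó and Pujals (2020) drop finite complexity and study strategies that repel a fixed share of mutants, however patient the players are. They prove that such strategies exist if mistakes vanish fast enough relative to $1-\delta$. They prove efficiency only for *symmetric* strategies, which respond to what was done but not to who did it.

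In all of this work mistakes become vanishingly rare, and both players see the same history. Three questions remain. Does stability imply efficiency when the noise is fixed, or the signals are private? How much noise is compatible with stability? And is the symmetry assumption of Dal Bó and Pujals needed? *This paper answers these three questions.*

Our starting point is the argument by which Heller and Mohlin (2019) derive efficiency in a model of preference evolution with deception. Their mutants come in several types. Each type imitates an incumbent when facing incumbents, while different types divide the roles of an efficient profile between them. Recognition is free in that model, because equally sophisticated players observe each other's preferences. *We show that noise makes recognition almost free in repeated games.* The mutants share a key that tells them in which few periods to signal. A mutant who knows the key reads the signal reliably, whereas an incumbent cannot tell it from noise.

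**Overview of the Model.** Members of a large population are matched at random to play a discounted, symmetric repeated game. After each period each player receives a signal, which may be public or private. Strategies are unrestricted, and the population may contain any mixture of them. Its *invasion barrier* is the largest share up to which no group of mutants outperforms it. Write $r=1-\delta$ and $\ell=\ln(1/r)$.

**Main Results.** Theorem 1 shows that a population with barrier $\beta$ and efficiency loss $\eta$ satisfies $\beta\eta^{3/2}=O(\sqrt r\,\ell)$. Thus *a non-vanishing barrier implies asymptotic efficiency in every symmetric game*. We assume only that the support of the signals does not depend on the actions, and that signals carry some information about the opponent. Neither assumption can be dropped.

Theorem 2 concerns games with a unique efficient profile. If this profile is a strict static equilibrium, then repeating it has a non-vanishing barrier. If it is not an equilibrium, as in the Prisoner's Dilemma, then *every* population has barrier $O(\sqrt r\,\ell^{3/2})$.

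We then let noise and patience vary together in the Prisoner's Dilemma with trembles of probability $\varepsilon$. Theorem 3 bounds the efficiency loss after every history, uniformly in $\varepsilon$. It settles the asymmetric case left open by Dal Bó and Pujals. Theorem 4 shows that the largest barrier has order
$$\min\{1,\sqrt{r/\varepsilon}\,\},$$
up to a factor that is at most logarithmic. In particular, *pure strategies with a non-vanishing barrier exist if and only if $\varepsilon/r$, the expected discounted number of a player's mistakes, stays bounded.*

**Further Related Literature.** Maskin (2009) gives an account of the discounted version of Fudenberg and Maskin's analysis. In general games that analysis guarantees each player the lowest payoff that anyone receives in an efficient profile. This is weaker than efficiency when efficient profiles are asymmetric. The device of starting a handshake at a worst history, which we use for Theorem 3, is theirs. It is not available under private monitoring, and Theorems 1 and 2 do not use it. We know of no earlier selection result of this kind for arbitrary fixed noise or for private monitoring.

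Boyd (1989) and Kim (1994) show that mistakes make many strategies evolutionarily stable when the barrier may be arbitrarily small. Bendor and Swistak (1997) study barriers without noise. Binmore and Samuelson (1992) obtain efficiency from complexity costs, and Demichelis (2012) from set-valued stability, with early actions serving as messages. Heller (2017) shows that belief-free equilibria of games with private monitoring are unstable. Our bounds apply to all equilibria.

That a secret random key permits reliable but nearly undetectable signalling is the idea behind covert communication (Bash, Goeckel and Towsley, 2013). That noise forces an efficiency loss of order about $\sqrt r$ is due to Hörner and Takahashi (2016) and to Sugaya and Wolitzky (2022; see also 2023). Lemmas 1 and 2 are versions of this fact, which we prove in the form we need. The strategy constructed for Theorem 4 combines the accounts of Möbius (2001) and Olszewski and Safronov (2018) with restitution in the spirit of Sugden (1986).

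**Structure.** Section 2 sets out the model. Section 3 treats a fixed monitoring structure, and Section 4 lets noise vary with patience. Section 5 lists what remains open. Appendices A and B give the proofs omitted from Sections 3 and 4, and Appendix C constructs a strategy with a large barrier.

## 2 Model

### 2.1 Underlying Game and Monitoring

Two players choose actions from a finite set $A$ in periods $t=0,1,\dots$. Playing $a$ against $a'$ yields expected fitness $u(a,a')\in[0,1]$. After the profile $(a_1,a_2)$, a pair of signals from a finite set $Y$ is drawn with probability
$$p(y_1,y_2\mid a_1,a_2)=p(y_2,y_1\mid a_2,a_1).$$
Player $i$ observes only her own action and $y_i$. Public monitoring is the case in which each signal determines the other.

We require that no deviation is ever certain to be exposed, and that something can be learnt about the opponent. Formally:

**Definition 1.** Monitoring is *noisy* if the support of $p(\cdot\mid a)$ is the same for all $a\in A^2$. It is *informative* if there are actions $a^\circ,a^+,a^-$ such that the distribution of $y_1$ under $(a^\circ,a^+)$ differs from its distribution under $(a^\circ,a^-)$.

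Monitoring is assumed to be noisy and informative throughout.

### 2.2 Populations

A *pure strategy* is a map $s:\bigcup_{t\ge0}Y^t\to A$. A *population* $\sigma$ is a Borel probability distribution over pure strategies. By Kuhn's theorem this also covers behaviour strategies, including those that condition on the player's own past random choices. The payoff of population $\sigma$ against population $\tau$ is
$$U(\sigma,\tau)=\mathbb E\Big[r\sum_{t\ge0}\delta^t u(a_1^t,a_2^t)\Big],\qquad r=1-\delta,$$
where the two strategies are drawn independently from $\sigma$ and $\tau$.

### 2.3 Evolutionary Stability

Suppose that a share $x$ of the incumbents $\sigma$ is replaced by a group of mutants $\tau$. The mutants' relative loss against incumbents and relative gain against mutants are
$$L(\tau)=U(\sigma,\sigma)-U(\tau,\sigma),\qquad G(\tau)=U(\tau,\tau)-U(\sigma,\tau).$$
The incumbents do at least as well as the mutants exactly when $xG(\tau)\le(1-x)L(\tau)$.

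**Definition 2.** The *invasion barrier* $\beta(\sigma)$ is the largest $\bar x\in[0,1]$ such that $xG(\tau)\le(1-x)L(\tau)$ for all populations $\tau$ and all $x\in(0,\bar x)$. For a pure strategy $s$, the *barrier against single invaders* $\beta_1(s)\ge\beta(s)$ is defined in the same way, with $\tau$ restricted to pure strategies. A family $(\sigma_\delta)$ is *uniformly stable* if $\liminf_{\delta\to1}\beta(\sigma_\delta)>0$.

Three comments are in order.

1. This is the uniform invasion barrier for neutral stability (see Weibull, 1995). The inequality says that the mutants' total share is not increasing under the replicator dynamic. Our upper bounds remain valid if strict inequality is required.

2. If $\beta(\sigma)>0$, then letting $x\to0$ and $x\to\beta(\sigma)$ gives
$$L(\tau)\ge0\quad\text{and}\quad\beta(\sigma)\,G(\tau)\le L(\tau)\qquad\text{for all }\tau.\tag{1}$$
In particular $(\sigma,\sigma)$ is a Nash equilibrium. If $\beta_1(s)>0$, then $(s,s)$ is likewise a Nash equilibrium, and (1) holds with $\beta_1(s)$ for pure $\tau$.

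3. Incumbents and mutants may both depend on $\delta$, and complexity is free. When the incumbents use a single finite automaton, our mutant groups consist of at most two finite automata.

## 3 Results

### 3.1 Preliminary Definitions

Let $\bar u(a_1,a_2)=\frac12(u(a_1,a_2)+u(a_2,a_1))$ and $u^*=\max_a\bar u(a)$. A profile is *efficient* if it attains $u^*$. The *efficiency loss* of $\sigma$ from period $t$ is
$$\eta_t(\sigma)=r\sum_{j\ge t}\delta^{j-t}\big(u^*-\mathbb E\,\bar u(a^j)\big)\in[0,1],$$
where both players are drawn from $\sigma$. Thus $\eta_0(\sigma)=u^*-U(\sigma,\sigma)$.

If the efficient profile is unique, then it is symmetric. We denote it by $(a^*,a^*)$, and fix $\gamma\in(0,1)$ such that $u^*-\bar u(a)\ge\gamma$ for every other profile $a$.

Recall that $\ell=\ln(1/r)$. In this section and Appendix A, $K$ and $c$ denote positive constants that depend only on $(u,p)$ and may change from line to line. All statements are for $r\le r_0$, where $r_0\in(0,1/3]$ also depends only on $(u,p)$.

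### 3.2 Efficiency of Stable Populations

Our first result says that mutants can use the $n$ periods starting at $t$ to recognise each other, and can then recover the surplus that incumbents waste afterwards. The right-hand sides below bound the cost of doing so.

**Proposition 1.** *There is a constant $m_0\ge1$ such that the following hold for every population $\sigma$ and every $t$.*

*(a) For every integer $n\ge m_0\ell$,*
$$\beta(\sigma)\,\delta^n\eta_{t+n}(\sigma)\le K\ell\,(r+n^{-1/2}).$$

*(b) If the efficient profile is unique and $n=\lceil1/r\rceil$, then*
$$\beta(\sigma)\,\delta^n\eta_{t+n}(\sigma)\le K\big(r\ell+\sqrt r\,\ell^{3/2}\eta_t(\sigma)\big).$$

*Proof sketch (formal proof in Appendix A.2).* There are two kinds of mutants, and both imitate the incumbents in almost all periods. A key marks about $m_0\ell$ of the $n$ periods. In each marked period one kind plays $a^+$ or $a^-$, as the key dictates, while the other plays $a^\circ$ and listens. A mutant whose signals agree with the key concludes that she faces the other kind, and takes her role in an efficient profile.

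We draw the key at random. Averaged over keys, a signalling mutant looks like an incumbent who trembles with probability $m_0\ell/n$ in each of $n$ periods. This changes the distribution of the entire signal history by $O(\ell/\sqrt n)$ in total variation, which bounds any punishment. Since (1) holds for every key, it also holds on average. ∎

**Theorem 1.** *For every population $\sigma$ and every $t$,*
$$\beta(\sigma)\,\eta_t(\sigma)^{3/2}\le K\sqrt r\,\ell .$$
*In particular, every uniformly stable family satisfies $U(\sigma_\delta,\sigma_\delta)\to u^*$ as $\delta\to1$.*

*Proof.* Write $\eta=\eta_t(\sigma)$ and let $n=\lfloor\eta/(2r)\rfloor$. If $n<m_0\ell$, then $\eta\le2r(m_0\ell+1)$, and the claim follows because $\beta(\sigma)$ and $\eta$ are at most one.

Otherwise $n\ge\eta/(4r)$. The loss in any period is at most one, so $\eta\le rn+\delta^n\eta_{t+n}(\sigma)$. Hence $\delta^n\eta_{t+n}(\sigma)\ge\eta/2$, and Proposition 1(a) gives
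$$\beta(\sigma)\,\eta/2\le K\ell\big(r+2\sqrt{r/\eta}\big).$$
Multiply by $\sqrt\eta$. ∎

*Remark 1.* Both parts of Definition 1 are needed.

- In the Prisoner's Dilemma with perfect monitoring, let the incumbents alternate between mutual cooperation and mutual defection, and defect forever after any departure. A first departure in period $t$ costs an amount of order $\delta^t$ and gains at most that order. This inefficient strategy is uniformly stable.
- If monitoring is uninformative, then the distribution of a player's actions does not depend on her opponent. Repeating any strict symmetric equilibrium is then uniformly stable, whether or not it is efficient.

*Remark 2.* As in Heller and Mohlin (2019), heterogeneous mutants are what make asymmetric profiles attainable. If $y_1=y_2$ always holds, then two copies of a pure strategy always choose the same action.

### 3.3 Characterisation in Games with a Unique Efficient Profile

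If efficient play needs incentives, then noise causes some waste in every equilibrium.

**Lemma 1.** *Suppose that the efficient profile is unique and is not a Nash equilibrium of the underlying game. If $(\sigma,\sigma)$ is a Nash equilibrium of the repeated game, then $\eta_t(\sigma)\ge c\sqrt{r/\ell}$ for every $t$.*

The proof is in Appendix A.3. This waste tends to zero, but the cost of a covert handshake tends to zero faster. Mutants therefore gain by recognising each other and dispensing with incentives.

**Theorem 2.** *Suppose that $(a^*,a^*)$ is the unique efficient profile.*

1. *If it is a strict Nash equilibrium of the underlying game, then always playing $a^*$ is uniformly stable.*
2. *If it is not a Nash equilibrium of the underlying game, then every population satisfies $\beta(\sigma)\le K\sqrt r\,\ell^{3/2}$.*

*Proof.* For part 1, let $g=u^*-\max_{a\ne a^*}u(a,a^*)>0$. Let $f$ be the expected discounted frequency with which a mutant departs from $a^*$ against an incumbent. Then $L(\tau)\ge gf$. Also $U(\tau,\tau)\le u^*$ and $U(\sigma,\tau)\ge u^*-f$, so $G(\tau)\le f$. The barrier is therefore at least $g/(1+g)$.

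For part 2, assume $\beta(\sigma)>0$, so that Lemma 1 applies. Let $n=\lceil1/r\rceil$. There is a $t$ with $\eta_{t+n}\ge\eta_t/2$, since otherwise $\eta_{jn}\to0$ as $j\to\infty$, contrary to Lemma 1. Apply Proposition 1(b) at this $t$, use $\delta^n\ge1/8$, and divide by $\eta_t$. This gives
$$\beta(\sigma)\le16K\Big(\frac{r\ell}{\eta_t}+\sqrt r\,\ell^{3/2}\Big).$$
By Lemma 1, $r\ell/\eta_t\le\sqrt r\,\ell^{3/2}/c$. ∎

**Corollary 1.** *Suppose that $(a^*,a^*)$ is the unique efficient profile and that $u(a,a^*)\ne u^*$ for all $a\ne a^*$. A uniformly stable family exists if and only if $(a^*,a^*)$ is a Nash equilibrium of the underlying game.*

Theorem 4 below, with $\varepsilon$ held fixed, shows that the exponent of $r$ in Theorem 2 cannot be improved.

## 4 Extension: Noise That Varies with Patience

We now adopt the model of Dal Bó and Pujals (2020). Each player intends to cooperate ($C$) or to defect ($D$). Each intention is reversed with probability $\varepsilon$, independently across players and periods. The implemented actions are public. The implemented pairs $(C,C)$, $(C,D)$, $(D,C)$, $(D,D)$ pay the first player $R,S,T,P$, where
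$$0\le S<P<R<T\le1,\qquad 2R>S+T.$$
As before, $u$ is the expected payoff of an intended profile. Let $R_\varepsilon=u(C,C)$.

In this section and Appendices B and C, all statements are for $0<r\le r_0$ and $0<\varepsilon\le\varepsilon_0$, with no relation imposed between $r$ and $\varepsilon$. The constants $r_0\le1/3$, $\varepsilon_0\le2^{-8}$, $K$, $c$ and $\gamma$ depend only on $(R,S,T,P)$. We take $\varepsilon_0$ small enough that $(C,C)$ is the unique efficient profile, with the same gap $\gamma$ for all $\varepsilon\le\varepsilon_0$.

A history $h$ lists the implemented pairs, with the player's own action first. Its mirror image $\bar h$ is the opponent's history. Let $W(h)$ be a player's expected continuation payoff after $h$ when both players are drawn from $\sigma$, and let
$$\eta^*(\sigma)=\sup_h\big(R_\varepsilon-W(h)\big).$$
Since $W(h)+W(\bar h)\le2R_\varepsilon$, we have $|W(h)-R_\varepsilon|\le\eta^*(\sigma)$ for every $h$. Finally, put
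$$k=1+\frac{\ln(1/r)}{\ln(1/\varepsilon)}.$$

### 4.1 Efficiency after Every History

**Theorem 3.** *Every population satisfies $\beta(\sigma)\,\eta^*(\sigma)\le Kr\ell$. Every pure strategy satisfies $\beta_1(s)\,\eta^*(s)\le Krk$.*

*Proof sketch (formal proof in Appendix B.2).* Choose an asymmetric history at which one player is almost as badly off as she can be. This player can signal cheaply, because little further punishment is possible. Her opponent may have more to lose, so he replies only after seeing her signal. If both signals arrive, then the two cooperate forever. ∎

Dal Bó and Pujals say that $s$ has a *uniformly large basin of attraction against single invaders* if there is a fixed $\bar x>0$ with the following property. For all $\delta$ near one, and all $\varepsilon$ small enough given $\delta$, the share of any other pure strategy decreases to zero under the replicator dynamic whenever it starts at or below $\bar x$. Their *uniformly large basin*, which allows any finite set of invaders, is a stronger requirement. They call $s$ *asymptotically efficient* if $\lim_{\delta\to1}\lim_{\varepsilon\to0}W(h)=R$ for every $h$. Their efficiency theorem assumes that $s(h)=s(\bar h)$ for all $h$.

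**Corollary 2.** *Every pure strategy with a uniformly large basin of attraction against single invaders is asymptotically efficient, whether or not it is symmetric or finitely complex.*

*Proof.* The hypothesis gives $\beta_1(s)\ge\bar x$ for $\delta$ near one and $\varepsilon$ small enough. If also $\varepsilon\le r$, then $k\le2$, so $|W(h)-R_\varepsilon|\le2Kr/\bar x$ for all $h$. For fixed $\delta$ and $h$, the payoff $W(h)$ is a uniformly convergent series of polynomials in $\varepsilon$, so the inner limit exists. Let $\varepsilon\to0$ and then $r\to0$. ∎

### 4.2 The Largest Invasion Barrier

The following counterpart of Lemma 1 is proved in Appendix B.3.

**Lemma 2.** *If $(\sigma,\sigma)$ is a Nash equilibrium, then $\eta^*(\sigma)\ge c\sqrt{\varepsilon r}$.*

**Theorem 4.**

1. *Every population satisfies $\beta(\sigma)\le K\ell\sqrt{r/\varepsilon}$. Every pure strategy satisfies $\beta_1(s)\le Kk\sqrt{r/\varepsilon}$.*
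2. *For each $(r,\varepsilon)$ there is a pure strategy $s$, given by a finite automaton, such that*
$$\beta(s)\ge c\min\{1,\sqrt{r/\varepsilon}\,\}\qquad\text{and}\qquad\eta^*(s)\le K(r+\sqrt{\varepsilon r}).$$

*Proof.* A positive barrier implies Nash equilibrium, so part 1 follows from Theorem 3 and Lemma 2. Part 2 is proved in Appendix C. ∎

The strategy in part 2 keeps an account of the difference between the two players' numbers of defections. It cooperates until this difference reaches a limit of order $1+\sqrt{\varepsilon/r}$. The debtor then repays by cooperating while the creditor defects. Most mistakes cancel without any punishment, and yet every deliberate departure is strictly costly.

**Corollary 3.** *Consider any sequence $(r_j,\varepsilon_j)$ in $(0,r_0]\times(0,\varepsilon_0]$. Pure strategies whose barriers are bounded away from zero along the sequence exist if and only if $\varepsilon_j/r_j$ is bounded. This holds for both $\beta$ and $\beta_1$.*

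*Proof.* Sufficiency is Theorem 4(2). For necessity, let $x=\varepsilon/r\ge1$. Then $k=2+\ln x/\ln(1/\varepsilon)\le2+\ln x$. Hence $\beta(s)\le\beta_1(s)\le K(2+\ln x)/\sqrt x$, which tends to zero as $x\to\infty$. ∎

*Remark 3.* For fixed $\varepsilon$ all barriers vanish, but their sizes still select cooperation. By Theorem 3, a population whose loss is bounded away from zero has barrier $O(r\ell)$, while Theorem 4 provides a barrier of order $\sqrt r$. Any population whose barrier is within a constant factor of the largest has loss $O(\sqrt r\,\ell)$ after every history.

## 5 Conclusion and Directions for Future Research

Noise lets mutants recognise each other almost without being noticed. As a result, uniform stability implies efficiency under all noisy and informative monitoring structures. Noise also makes incentives costly, so that in social dilemmas with fixed noise even the most robust populations resist only a vanishing share of mutants.

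Three questions are not settled here. First, our upper and lower bounds on the largest barrier differ by logarithmic factors, and the exact threshold in Corollary 3 is proved only for pure incumbents. Second, our lower bound uses public monitoring, and we do not know whether a barrier of order $\sqrt r$ is attainable with conditionally independent private signals. Third, when efficient profiles are asymmetric, Theorem 1 determines the payoff of uniformly stable families but does not say when they exist.

## Appendix A. Formal Proofs for Section 3

### A.1 Preliminaries

Fix $\sigma$. Draw two pure strategies $s_1,s_2$ independently from $\sigma$, and call them the players' *advisers*. The *advice* $b^j\in A^2$ in period $j$ is obtained by applying each $s_i$ to player $i$'s earlier signals. Let $\mathcal F_j$ be generated by the advisers and by all signals before period $j$. Let $\mathbb P$ be the joint law of advisers and signals when the advice is always followed.

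Fix a window $I=\{t,\dots,t+n-1\}$ and $\theta\in(0,1]$. A law $\mathbb Q$ of advisers and signals is a *$\theta$-perturbation* if the advisers have the same law as under $\mathbb P$ and, given $\mathcal F_j$, the signal pair $y^j$ has distribution
$$p(\cdot\mid b^j)\quad\text{for }j\notin I,\qquad(1-\theta)\,p(\cdot\mid b^j)+\theta\,p_j\quad\text{for }j\in I.$$
Here $p_j$ is any $\mathcal F_j$-measurable mixture of the distributions $p(\cdot\mid a)$, $a\in A^2$.

Let $\Lambda\ge1$ be the largest ratio $p(y\mid a')/p(y\mid a)$ on the common support, and put $v=\Lambda\theta\sqrt n$.

**Lemma 3.** *Let $\mathbb Q$ be a $\theta$-perturbation, and let $X$ be a function of advisers and signals with $|X|\le1$.*

*(a) $|\mathbb E_{\mathbb Q}X-\mathbb E_{\mathbb P}X|\le2v$.*

*(b) If $v\sqrt\ell\le1/3$, then $|\mathbb E_{\mathbb Q}X-\mathbb E_{\mathbb P}X|\le6v\sqrt\ell\;\mathbb E_{\mathbb P}|X|+r$.*

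*Proof.* Part (a) is trivial if $v>1$, so assume $v\le1$. The density of $\mathbb Q$ with respect to $\mathbb P$ is
$$\mathcal L=\prod_{j\in I}(1+\theta z_j),\qquad z_j=\frac{p_j(y^j)}{p(y^j\mid b^j)}-1.$$
Because monitoring is noisy, $|z_j|\le\Lambda$ and $\mathbb E_{\mathbb P}[z_j\mid\mathcal F_j]=0$. Hence
$$\mathbb E_{\mathbb P}(\mathcal L-1)^2\le(1+\theta^2\Lambda^2)^n-1\le e^{v^2}-1\le2v^2.\tag{2}$$
The difference to be bounded is $\mathbb E_{\mathbb P}[(\mathcal L-1)X]$, so (a) follows from the Cauchy–Schwarz inequality.

For (b), the Azuma–Hoeffding inequality shows that the event $|\sum_j\theta z_j|>2v\sqrt\ell$ has $\mathbb P$-probability at most $2e^{-2\ell}=2r^2$. By (2) and Cauchy–Schwarz, this event contributes at most $2vr\le r$.

Outside this event, use $|\theta z_j|\le1/3$ and the bound $|\ln(1+x)-x|\le x^2$ for $|x|\le1/2$. They give $|\ln\mathcal L|\le2v\sqrt\ell+v^2\le3v\sqrt\ell\le1$. Therefore $|\mathcal L-1|\le6v\sqrt\ell$, and (b) follows. ∎

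When the efficient profile is unique, we also use
$$Z=r\sum_{j\ge t}\delta^{j-t}\,\mathbf 1\{b^j\ne(a^*,a^*)\}\in[0,1],\qquad\mathbb E_{\mathbb P}Z\le\eta_t/\gamma.\tag{3}$$

### A.2 Proof of Proposition 1

Assume $\beta(\sigma)>0$. Since monitoring is informative, there is a set $B\subseteq Y$ with
$$\Delta=\Pr(y_1\in B\mid a^\circ,a^+)-\Pr(y_1\in B\mid a^\circ,a^-)>0.$$
Put $\kappa=\Delta/8$, $m_0=2/\kappa^2$, $m=m_0\ell$ and $\theta=m/n$. We have $\theta\le1$: by hypothesis in part (a), and for small $r_0$ in part (b). Fix an efficient profile $(a_1^*,a_2^*)$.

**Step 1: the mutants.** A *key* declares each period $j\in I$ idle or active. It assigns to each active period a speaker in $\{1,2\}$ and a sign $\xi_j\in\{+1,-1\}$. Given a key, a mutant of kind $i\in\{1,2\}$ draws an adviser from $\sigma$ and follows its advice, with two exceptions.

1. In an active period with speaker $i$, she plays $a^+$ or $a^-$ according to the sign. In an active period with the other speaker, she *listens* by playing $a^\circ$.
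2. At the end of the window she computes the score $\Xi=\sum_{j\in I}\Xi_j$. Here $\Xi_j=\xi_j$ if she listened in period $j$ and her signal was in $B$, and $\Xi_j=0$ otherwise. If $\Xi\ge m\kappa$, then she *accepts* and plays $a_i^*$ forever.

The mutant group $\tau$ contains the two kinds in equal shares, all with the same key.

We now draw the key at random, independently across periods and independently of the advisers. Each period is active with probability $\theta$, and the four combinations of speaker and sign are equally likely. All probabilities and payoffs below are averaged over the key.

**Step 2: recognition.** Condition on the advisers and on the key entries and signals before period $j$. We have $|\Xi_j|\le1$, and the conditional second moment of $\Xi_j$ is at most $\theta/2$. We use the inequality $e^x\le1+x+x^2$ for $|x|\le1$.

Suppose that the opponent is an incumbent or a mutant of the same kind. In a listening period neither action depends on $\xi_j$, so $\Xi_j$ has conditional mean zero. Thus $\mathbb Ee^{\kappa\Xi}\le e^{m\kappa^2/2}$, and
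$$\Pr(\Xi\ge m\kappa)\le e^{-m\kappa^2/2}=r.$$

Suppose instead that the opponent is a mutant of the other kind. The conditional mean is then $\theta\Delta/4=2\theta\kappa$. Thus $\mathbb Ee^{-\kappa\Xi}\le e^{-3m\kappa^2/2}$, and
$$\Pr(\Xi<m\kappa)\le e^{-m\kappa^2/2}=r.$$

**Step 3: payoffs.** Define
$$X_i=r\sum_{j\ge t}\delta^{j-t}\big(u(b_i^j,b_{-i}^j)-u^*\big)\quad(i=1,2),\qquad X_0=r\sum_{j\in I}\delta^{j-t}\big(\bar u(b^j)-u^*\big).$$
All three are at most one in absolute value, and
$$\mathbb E_{\mathbb P}X_1=\mathbb E_{\mathbb P}X_2=-\eta_t,\qquad\mathbb E_{\mathbb P}X_0=-\eta_t+\delta^n\eta_{t+n}.$$
Let $\rho$ be the supremum of $|\mathbb E_{\mathbb Q}X_i-\mathbb E_{\mathbb P}X_i|$ over $i\in\{0,1,2\}$ and all $\theta$-perturbations $\mathbb Q$. Put $\zeta=\rho+rm+2r$.

For any match involving a mutant, consider the *shadow match* in which exception 2 is switched off. The actual match can be coupled with it so that they agree through the end of the window, and forever if nobody accepts.

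In the shadow match the actions in period $j$ depend only on $b^j$ and on the key entry for period $j$. That entry is independent of $\mathcal F_j$. Hence the law of advisers and signals is a $\theta$-perturbation. The actions differ from the advice only in active periods, and the expected number of these is $m$.

Together with Step 2, this yields two estimates for normalised payoffs from period $t$ on.

- If a mutant meets an incumbent or her own kind, then someone accepts with probability at most $2r$. Each player's payoff is therefore within $\zeta$ of $u^*-\eta_t$.
- If the two kinds meet, then both accept with probability at least $1-2r$. Writing $\mathbb Q$ for the law of their shadow match, their average payoff is at least
$$(1-\delta^n)u^*+\mathbb E_{\mathbb Q}X_0-rm+\delta^n(u^*-2r)\ \ge\ u^*-\eta_t+\delta^n\eta_{t+n}-\zeta.$$

**Step 4: conclusion.** Play before period $t$ has the same distribution in all matches. Half of the matches between mutants pair different kinds. Averaging over keys, we obtain
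$$\mathbb E\,L(\tau)\le\delta^t\zeta,\qquad\mathbb E\,G(\tau)\ge\delta^t\big(\tfrac12\delta^n\eta_{t+n}-2\zeta\big).$$
Inequality (1) holds for every key. Therefore $\beta(\sigma)\,\delta^n\eta_{t+n}\le6\zeta$.

For part (a), Lemma 3(a) gives $\rho\le2\Lambda m/\sqrt n$.

For part (b), we have $v\le\Lambda m\sqrt r$, so $v\sqrt\ell\le1/3$ when $r_0$ is small. Also $|X_i|\le Z$ for $i=0,1,2$. Lemma 3(b) and (3) give $\rho\le6\Lambda m\sqrt{r\ell}\,\eta_t/\gamma+r$. Substituting $m=m_0\ell$ proves both parts. ∎

### A.3 Proof of Lemma 1

Choose $a'$ with $g=u(a',a^*)-u^*>0$. Let $n=\lceil1/r\rceil$ and $\theta=1/(3\Lambda\sqrt{n\ell})$, so that $v\sqrt\ell=1/3$. Consider a player who follows her adviser, except that in each period of $I$ she independently plays $a'$ with probability $\theta$. Against $\sigma$ this induces a $\theta$-perturbation $\mathbb Q$.

Given $\mathcal F_j$, her expected payoff in period $j$ is at least
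$$u^*+\theta g\,\mathbf 1\{j\in I\}-\mathbf 1\{b^j\ne(a^*,a^*)\}.\tag{4}$$
Indeed, equality holds when $b^j=(a^*,a^*)$, and otherwise (4) is non-positive because $u^*+g\le1$.

Since $1-\delta^n\ge1/2$, her payoff from period $t$ on is at least $u^*+\theta g/2-\mathbb E_{\mathbb Q}Z$. Earlier play is unchanged, so in a Nash equilibrium this payoff is at most $u^*-\eta_t\le u^*$. Lemma 3(b) and (3) now give
$$\theta g/2\le\mathbb E_{\mathbb Q}Z\le3\eta_t/\gamma+r.$$
Finally, $\theta\ge\sqrt{r/\ell}/(5\Lambda)$, and $r\le\theta g/4$ when $r_0$ is small. ∎

## Appendix B. Formal Proofs for Section 4

### B.1 Preliminaries

Strategies and trembles are drawn independently for the two players. When $\sigma$ meets $\tau$, the probability of a history therefore factors into a term that depends only on $\sigma$ and a term that depends only on $\tau$. It follows that, given $h$, the next two implemented actions are independent. It also follows that the $\sigma$-player implements $D$ with a probability $\sigma(h)\in[\varepsilon,1-\varepsilon]$ that does not depend on $\tau$.

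Payoffs depend only on these functions. Conversely, every function from histories to $[\varepsilon,1-\varepsilon]$ arises from a population whose members randomise their intentions independently after each history. We identify populations with such functions, so that "following $\sigma$" is meaningful after any history.

Every history has positive probability. If $(\sigma,\sigma)$ is a Nash equilibrium, then following $\sigma$ is therefore optimal against $\sigma$ after every history.

Every feasible pair of continuation payoffs $(v_1,v_2)$ satisfies
$$v_2-R_\varepsilon\le(1-\gamma)(R_\varepsilon-v_1).\tag{5}$$
By linearity it suffices to check this for intended profiles. At $(C,C)$ both sides vanish. At any other profile, $v_2-R_\varepsilon\le R_\varepsilon-v_1-2\gamma$ and $R_\varepsilon-v_1\le1$.

### B.2 Proof of Theorem 3

We prove both claims together. Write $\beta$ for $\beta(\sigma)$, or for $\beta_1(s)$ when $\sigma=s$ is pure, and assume $\beta>0$. Let $w=\inf_hW(h)=R_\varepsilon-\eta^*$.

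**Step 1: there is a history $h\ne\bar h$ with $W(h)\le w+8r$.** Choose $h'$ with $W(h')\le w+r$. If $h'$ differs from its mirror image, take $h=h'$.

Otherwise, the opponent implements some action with probability at least $1/2$ after $h'$. Let the player intend the other action once and then follow $\sigma$. With probability at least $1/4$ these two different actions are implemented, and the resulting history $h$ satisfies $h\ne\bar h$. Optimality at $h'$ gives
$$w+r\ \ge\ \delta\big(w+\tfrac14(W(h)-w)\big)\ \ge\ w+\tfrac14(W(h)-w)-r,$$
as required.

**Step 2: signals.** At any history, call a player's action *unusual* if it is the one that $\sigma$ implements with the smaller probability, with ties resolved in favour of $D$. In a block of $n$ periods, a player *signals* if she always intends the unusual action. She *passes* if she implements it at least $3n/4$ times. Both players observe whether she passes.

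Whatever the opponent does, the following bounds hold. They use $\varepsilon\le2^{-8}$.

- A player who signals fails with probability at most $2^n\varepsilon^{n/4}\le\varepsilon^{n/8}$.
- A player who follows $\sigma$ passes with probability at most $e^{-n/8}$, by comparison with $n$ fair coins and Hoeffding's inequality.
- If $\sigma$ is pure, then she passes with probability at most $2^n\varepsilon^{3n/4}\le\varepsilon^{n/8}$.

Take $n=\lceil8\ell\rceil$ for the first claim and $n=\lceil8\ell/\ln(1/\varepsilon)\rceil$ for the second. Each relevant error then has probability at most $r$.

**Step 3: the mutant.** Call a player the *leader* if her history begins with $h$, and the *follower* if it begins with $\bar h$. The mutant $\tau$ follows $\sigma$, with three exceptions.

1. As leader, she signals in the first block of $n$ periods after $h$.
2. As follower, she signals in the second block, provided that the leader passed the first.
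3. If the leader passed the first block and the follower passed the second, then she intends $C$ forever, in either role.

If $\sigma$ is pure, then so is $\tau$.

**Step 4: payoffs.** Put $\zeta=(2n+2)r$. We evaluate continuation payoffs at the start of the first block.

Suppose that a mutant leads and an incumbent follows, with payoffs $v_1$ and $v_2$. With probability at least $1-r$, both follow $\sigma$ after $2n$ periods, and the leader then receives at least $w$. Hence $v_1\ge w-\zeta$. By (5), $v_2\le R_\varepsilon+(1-\gamma)\eta^*+\zeta$.

Suppose that an incumbent leads and a mutant follows, with payoffs $v_1'$ and $v_2'$. Both follow $\sigma$ unless the leader passes. Hence $v_1'\le W(h)+r\le w+9r$ and $v_2'\ge W(\bar h)-r$.

If both are mutants, then each receives at least $R_\varepsilon-\zeta$.

The histories $h$ and $\bar h$ have the same positive probability, and it is the same in all pairings. Let $\pi$ be this probability multiplied by $\delta^{|h|}$, where $|h|$ is the length of $h$. Then
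$$L(\tau)=\pi\big(W(h)-v_1+W(\bar h)-v_2'\big)\le\pi(\zeta+9r),$$
$$G(\tau)\ge\pi\big(2R_\varepsilon-2\zeta-v_1'-v_2\big)\ge\pi(\gamma\eta^*-3\zeta-9r).$$
By (1), $\beta\gamma\eta^*\le4\zeta+18r=(8n+26)r$. The two choices of $n$ give the two claims. ∎

### B.3 Proof of Lemma 2

Let $\mathbb P$ be the law of the history under $(\sigma,\sigma)$. Let $\chi(h)$ be the probability that the intended profile after $h$ is not $(C,C)$. Put $z_t=r\delta^t\chi(h^t)$ and $Z=\sum_tz_t$.

After any history the players' average continuation payoff is at least $R_\varepsilon-\eta^*$. Hence $\mathbb E_{\mathbb P}[\sum_{j\ge t}z_j\mid h^t]\le\eta^*/\gamma$, and
$$\mathbb E_{\mathbb P}Z^2\le2\,\mathbb E_{\mathbb P}\sum_tz_t\sum_{j\ge t}z_j\le2(\eta^*/\gamma)^2.$$

Let $n=\lceil1/r\rceil$ and $\theta=\sqrt{\varepsilon r}$. Consider a player who follows $\sigma$, except that in each of the first $n$ periods she independently intends $D$ with probability $\theta$. Let $\mathbb Q$ be the resulting law of the history.

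In such a period her probability of implementing $D$ changes from $q=\sigma(h)$ to $q+\theta(1-\varepsilon-q)$. The one-period likelihood ratio therefore has conditional second moment
$$1+\frac{\theta^2(1-\varepsilon-q)^2}{q(1-q)}\le1+\frac{\theta^2}{\varepsilon}=1+r.$$
Thus $\mathbb E_{\mathbb P}(d\mathbb Q/d\mathbb P)^2\le(1+r)^n\le e^2$. By Cauchy–Schwarz, $\mathbb E_{\mathbb Q}Z\le4\eta^*/\gamma$.

Let $g=u(D,C)-R_\varepsilon$, which is at least $(T-R)/2$ when $\varepsilon_0$ is small. As in (4), the deviator's payoff is at least $R_\varepsilon+\theta g/2-\mathbb E_{\mathbb Q}Z$. In a Nash equilibrium it is at most $R_\varepsilon$. Therefore $\eta^*\ge\gamma g\sqrt{\varepsilon r}/8$. ∎

## Appendix C. Construction of a Strategy with a Large Barrier

This appendix proves Theorem 4(2).

### C.1 The Strategy

Let
$$g_0=\tfrac12\min\{T-R,\;R-P,\;P-S\},\qquad z_0=g_0/12,\qquad K_0=16/(z_0g_0).$$
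For small $\varepsilon_0$, both $g=u(D,C)-R_\varepsilon$ and $g'=R_\varepsilon-u(C,D)$ lie in $[g_0,1]$. Put $q=\varepsilon(1-\varepsilon)$, and let $z\in(0,1)$ be the unique solution of
$$\delta q\,(1-z)^2/z=r.\tag{6}$$
Let $M$ be the least positive integer with $z^M\le z_0$, so that $z^{M-1}>z_0$. Let $N=\lceil K_0/(1-z)\rceil$.

The strategy $s$ has three kinds of states, and starts with an open account and balance zero.

1. *Open account with balance $d$, where $|d|<M$.* Intend $C$. The balance rises by one after the implemented pair $(D,C)$, falls by one after $(C,D)$, and is otherwise unchanged. At balance $M$ the player becomes a debtor owing $N$. At balance $-M$ she becomes a creditor owed $N$.
2. *Debtor owing $j\in\{1,\dots,N\}$.* Intend $C$. The debt falls by one exactly when the player herself implements $C$.
3. *Creditor owed $j\in\{1,\dots,N\}$.* Intend $D$. The debt falls by one exactly when the opponent implements $C$.

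When the debt reaches zero, the account reopens with balance zero. The two players' states mirror each other after every history.

Put $\omega=r+\sqrt{\varepsilon r}$. If $z\ge1/2$, then (6) gives $(1-z)^2\ge r/(2\varepsilon)$. Otherwise $1-z>1/2$. In both cases $r/(1-z)\le2\omega$, so $Nr\le3K_0\omega$. We choose $r_0$ and $\varepsilon_0$ small enough that $3K_0\omega\le1$.

### C.2 Continuation Payoffs

Write $V=W-R_\varepsilon$, regarded as a function of the state. Let $\mu=\delta(1-\varepsilon)/(1-\delta\varepsilon)$, so that $1-\mu=r/(1-\delta\varepsilon)\in[r,2r]$. Then $f=1-\mu^N$ satisfies
$$Nr/2\le f\le2Nr\le6K_0\omega.\tag{7}$$

The debt falls with probability $1-\varepsilon$ in each period. Solving the resulting recursion gives
$$V(\text{owing }j)=-(1-\mu^j)g'+\mu^jV(0),\qquad V(\text{owed }j)=(1-\mu^j)g+\mu^jV(0).$$
Identify the balances $M$ and $-M$ with owing and being owed $N$. For $|d|<M$,
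$$rV(d)=\delta q\,\big(V(d+1)+V(d-1)-2V(d)\big).$$
By (6), there are therefore numbers $\alpha,\alpha'$ such that
$$V(d)=\alpha z^{M+d}-\alpha'z^{M-d}\qquad(-M\le d\le M).$$
The conditions at $-M$ and $M$ read
$$\alpha-\alpha'z^{2M}=fg+(1-f)(\alpha-\alpha')z^M,\qquad\alpha z^{2M}-\alpha'=-fg'+(1-f)(\alpha-\alpha')z^M.$$

Let $\bar\alpha=\max\{|\alpha|,|\alpha'|\}$. These equations show that $|\alpha-fg|$ and $|\alpha'-fg'|$ are at most $3z_0\bar\alpha$. Hence $\bar\alpha\le f+3z_0\bar\alpha$, so $\bar\alpha\le2f$. It follows that
$$fg_0/2\le\alpha,\alpha'\le2f.$$
Thus $|V(d)|\le2f$ for all balances, and $|V|\le3f$ in every state. By (7), $\eta^*(s)\le18K_0\omega$.

For $-M\le d<M$, at least one of the exponents $M+d$ and $M-d-1$ is at most $M-1$. Therefore
$$V(d)-V(d+1)=(1-z)\big(\alpha z^{M+d}+\alpha'z^{M-d-1}\big)\ge(1-z)\,z_0\,\frac{g_0Nr}{4}\ge4r.\tag{8}$$

### C.3 Incentives

We first show that implementing the prescribed action is better than implementing the other one by at least $g_0r$, when the opponent follows $s$ and both follow $s$ afterwards.

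*Open account.* Whatever the opponent implements, choosing $D$ instead of $C$ raises the next balance by one. This gains at most $r$ now and, by (8), loses at least $4\delta r\ge2r$ later.

*Creditor.* Her action does not affect the state, and $C$ pays at least $2g_0r$ less than $D$.

*Debtor.* Let $Q_C$ and $Q_D$ be the values of implementing each action, so that $W=(1-\varepsilon)Q_C+\varepsilon Q_D$. Implementing $D$ leaves the state unchanged, so $Q_D=r((1-\varepsilon)P+\varepsilon T)+\delta W$. Hence
$$(1-\varepsilon)(Q_C-Q_D)=r\big(W-(1-\varepsilon)P-\varepsilon T\big).$$
Since $W\ge R_\varepsilon-18K_0\omega$ and $R-P\ge2g_0$, the right-hand side is at least $g_0r$ when $r_0$ and $\varepsilon_0$ are small.

Changing the intention moves probability $1-2\varepsilon\ge1/2$ to the worse action. Thus a single departure from the prescribed intention costs at least $g_0r/2$, at every history.

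### C.4 The Barrier

Let $\tau$ be any mutant group. In a match between a mutant and an incumbent, let
$$\Phi=\mathbb E\sum_t\delta^t\,\mathbf 1\{\text{the mutant's intention in period }t\text{ departs from }s\}.$$
In any match, a player with stage payoffs $u_t$ and histories $h^t$ has expected payoff
$$U(s,s)+\mathbb E\sum_t\delta^t\big(ru_t+\delta W(h^{t+1})-W(h^t)\big),\tag{9}$$
because the sum telescopes. The bracket has conditional mean zero in periods in which both intentions are as prescribed.

When a mutant departs against an incumbent, the mutant's bracket has conditional mean at most $-g_0r/2$, by Section C.3. The incumbent's bracket is at least $-(r+6f)$, because $|V|\le3f$. Hence
$$L(\tau)\ge\tfrac12g_0r\,\Phi,\qquad U(s,s)-U(s,\tau)\le(r+6f)\,\Phi.$$

In a match between two mutants, let $J$ be the first period in which either departs, with $\delta^J=0$ if neither ever does. From period $J$ on, their average payoff is at most $R_\varepsilon$, while their average value of $W$ is at least $R_\varepsilon-3f$. Stopping the telescoping sum (9) at $J$ gives
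$$U(\tau,\tau)-U(s,s)\le3f\,\mathbb E\,\delta^J.$$
Before period $J$, each mutant faces an opponent who behaves as $s$. The probability that $J=t$ and a given mutant departs in period $t$ is therefore at most the probability that she departs in period $t$ against an incumbent. Summing over $t$ and over the two mutants gives $\mathbb E\,\delta^J\le2\Phi$.

It follows from (7) that $G(\tau)\le(r+12f)\Phi\le K\omega\Phi$. Thus $xG(\tau)\le(1-x)L(\tau)$ for all $\tau$ whenever $x\le g_0r/(g_0r+2K\omega)$. Since $r\le\omega$ and $r/\omega\ge\frac12\min\{1,\sqrt{r/\varepsilon}\}$, we conclude that $\beta(s)\ge c\min\{1,\sqrt{r/\varepsilon}\}$. ∎
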